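# Hidden Convexity and Optimal Approximation Ratios for Bilevel Hyperparameter Selection Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Bilevel algorithms for tuning many regularization parameters are known to reach stationary points, but stationarity does not bound the validation error. We study how close to the *global* optimum one can get in polynomial time. For the weighted lasso, the group lasso and group ridge regression, we show that the validation loss plus a suitable multiple of the lower-level duality gap is convex. One convex program and one linear system then give an excess validation error within a factor $1+\omega\vartheta$ of the optimum, for any number of hyperparameters. Here $\vartheta=(\sqrt\kappa-1)^2/(4\sqrt\kappa)$, $\kappa$ is the condition number of the training loss, and $\omega$ is that of the validation loss relative to the training loss. The dependence on $\kappa$ is optimal up to a constant: for every $\kappa>1$, the factor $1+\vartheta/150$ is NP-hard already when $\omega=1$. The penalized problem also becomes NP-hard as soon as the penalty parameter leaves the range in which we prove convexity. For arbitrary block-separable convex penalties and $\omega=1$, the approximation threshold is exactly $\kappa$.

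## 1. Introduction

The accuracy of a regularized estimator depends on the weights given to its penalties. Choosing these weights by held-out validation leads to the bilevel program (BLP)

$$
\min_{x\in\mathbb R^n,\ \lambda\in\mathbb R^J_+} L(x)\quad\text{s.t.}\quad x\in\arg\min_{x'}\Big\{l(x')+\sum_{i=1}^J\lambda_iP_i(x')\Big\}. \tag{1}
$$

The validation loss $L$, the training loss $l$ and the penalties $P_i$ are convex, and the $P_i$ may be nonsmooth. Problem (1) is nevertheless nonconvex, because the set $\mathcal R$ of lower-level (LL) solutions attainable by some $\lambda$ is nonconvex. We are interested in the case where each feature or group of features has its own weight, so that $J$ is large.

Define the excess validation error and its optimal value by

$$
E(x)=L(x)-\inf_{\mathbb R^n}L,\qquad E^{\rm opt}=\inf_{x\in\mathcal R}E(x).
$$

An algorithm has *ratio* $\rho$ if it returns $\lambda$ whose LL solution $x(\lambda)$ satisfies $E(x(\lambda))\le\rho E^{\rm opt}$. When $L\ge0$, this implies the same ratio for $L$ itself. As usual in convex programming, we allow an additive error $\delta$ at a cost polynomial in $\log(1/\delta)$.

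Table 1 lists the models and our results. The parameters $\kappa$ and $\omega$ are defined in Assumption 3.1, and

$$
\vartheta=\vartheta(\kappa)=\frac{(\sqrt\kappa-1)^2}{4\sqrt\kappa}.
$$

**Table 1.** Approximability of BLP (1). The vector $x$ is split into disjoint blocks $x_1,\dots,x_J$. All hardness results hold with $\omega=1$.

| Model | Penalty | Ratio achieved | NP-hard ratio |
|---|---|---|---|
| weighted or group lasso | $\sum_i\lambda_i\Vert x_i\Vert$ | $1+\omega\vartheta$ | $1+\vartheta/150$ |
| group ridge | $\sum_i\lambda_i\Vert x_i\Vert^2$ | $1+\omega\vartheta$ | $1+\vartheta/150$ |
| sparse group lasso | $\lambda_0\Vert x\Vert_1+\sum_i\lambda_i\Vert x_i\Vert$ | $1+2\omega\vartheta$, plus a grid error in $\lambda_0$ | $1+\vartheta/150$ |
| separable convex | $\sum_i\lambda_iP_i(x_i)$ | $\omega\kappa$, by $J$ scalar searches | $\kappa-\varepsilon$ |
| weighted lasso, $\kappa$ unbounded | $\sum_i\lambda_i\lvert x_i\rvert$ | – | every constant |
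| generalized lasso, $\kappa=1$ | $\sum_i\lambda_i\lvert\langle a_i,x\rangle\rvert$ | – | every constant |

### 1.1 Related Work

Hypergradient methods differentiate the LL solution implicitly (Pedregosa, 2016; Feng & Simon, 2018; Bertrand et al., 2020) or through an LL solver (Franceschi et al., 2017). Gao et al. (2022), building on Ye et al. (2023), rewrite (1) as a difference-of-convex (DC) program using the LL value function. Under boundedness and Kurdyka–Łojasiewicz assumptions, their algorithm VF-iDCA converges to a KKT point without LL smoothness or strong convexity. Later methods replace the value function by Fenchel duality (Chen et al., 2024) or by a regularized gap function (Yao et al., 2024). All these guarantees are local.

Less is known about global solutions. Grid search is exponential in $J$. Sample complexity bounds (Le et al., 2026) leave the optimization problem open. Ignatiadis & Lolas (2020) tune group ridge optimally in an asymptotic random-effects model. Červinka (2026) describes the attainable set for feature-wise penalties by sign conditions and solves sparse instances by enumeration. On the negative side, general bilevel programs are very hard (Bolte et al., 2024). Sharma (2026) shows that attaining zero validation error with one lasso parameter is NP-complete, using an exponentially ill-conditioned design.

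The closest algorithmic work is on single-level surrogates. Geiping & Moeller (2019) and Bredies et al. (2022) bound the bilevel objective from above by a Bregman distance or a duality gap evaluated at the ground truth. We instead penalize the gap at a free point, which gives a *lower* bound, and then round.

Several of our tools are known.

- The splitting of a bilinear term into squares appears in this setting in Chen et al. (2024).
- Offsetting a concave penalty by the curvature of a data term goes back to Blake & Zisserman (1987); see also Selesnick (2017).
- Our rounding bound is an inequality of the type introduced by Fitzpatrick (1988).
- Theorem 4.2 is a residual error bound in the sense of Pang (1987), derived from the Douglas–Rachford contraction estimate (Giselsson & Boyd, 2017).
- The reductions use the coordinates of Minty (1962). They encode constraint satisfaction in a subspace, as in Briët et al. (2015).

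### 1.2 Our Motivations and Contributions

The purpose of solving (1) is to obtain a small validation error. To our knowledge, no polynomial-time method was known to approximate its optimal value within any fixed factor when $J$ is unbounded, even for the well-conditioned weighted lasso. Our contributions are as follows.

- We show that the gap-penalized problem is convex for an explicit range of penalty parameters. This yields computable lower bounds for (1) and does not need LL strong convexity.
- We round its solution to an exactly feasible point with ratio $1+\omega\vartheta$, independently of $n$ and $J$. For $\omega=1$, the ratio is below $1.031$ at $\kappa=2$, below $1.37$ at $\kappa=10$, and equal to $3.025$ at $\kappa=100$.
- We prove a matching lower bound for every $\kappa>1$. For $\omega=1$, the best polynomial-time ratio is $1+\Theta(\vartheta)$ unless P = NP. We also find the exact penalty parameter at which the penalized problem turns from convex to NP-hard.
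- For arbitrary separable convex penalties and smooth strongly convex losses, we obtain ratio $\omega\kappa$, and we show that $\kappa$ is the exact threshold at $\omega=1$. Without conditioning, or without separability, no constant ratio is possible.

## 2. Gap Function Based Convex Algorithm with Rounding

In Sections 2 and 3, the training loss is $l(x)=\frac12x^\top Hx-c^\top x$ up to a constant, with $H\succeq0$. The penalties are the Euclidean norms $P_i(x)=\|x_i\|$. Blocks of size one give the weighted lasso. We write

$$
g(x)=-\nabla l(x)=c-Hx,\qquad \|x\|_H^2=x^\top Hx .
$$

All proofs are in Appendix A.

### 2.1 Hyperparameter Elimination and the Gap Function

For a given $x$, consider the weights $\lambda_i=\|g_i(x)\|$. These are the smallest weights that make $g(x)$ dual feasible. The resulting duality gap is

$$
\Gamma(x)=\sum_{i=1}^J\Big(\|x_i\|\,\|g_i(x)\|-\langle x_i,g_i(x)\rangle\Big). \tag{2}
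$$

**Lemma 2.1.** *We have $\Gamma\ge0$ and $\mathcal R=\{x:\Gamma(x)=0\}$. Every $x$ solves the LL problem with $\lambda_i=\|g_i(x)\|$ up to an error $\Gamma(x)$ in objective value.*

Thus (1) is the problem of minimizing $L$ subject to $\Gamma=0$.

### 2.2 Single-level Convex Relaxation and Algorithm

For every $\eta>0$, expanding squares gives the DC decomposition

$$
\Gamma(x)=\frac1{2\eta}\sum_{i=1}^J\big(\|x_i\|+\eta\|g_i(x)\|\big)^2-\frac1{2\eta}\big\|(I-\eta H)x+\eta c\big\|^2. \tag{3}
$$

The concave part is an explicit quadratic, so the validation loss can absorb it.

**Proposition 2.2 (Hidden convexity).** *Let $\alpha,\eta>0$ be such that*

$$
L(x)-\frac{\alpha}{2\eta}\|(I-\eta H)x\|^2\quad\text{is convex}. \tag{4}
$$

*Then $F_\alpha=L+\alpha\Gamma$ is convex, and $\inf F_\alpha\le\inf_{\mathcal R}L$.*

If $L$ is $\sigma$-strongly convex, then (4) holds with $\eta=2/\|H\|$ and $\alpha=\sigma\eta$, even for singular $H\neq0$. A minimizer $\hat x$ of $F_\alpha$ then has validation loss at most the global optimum of (1). Its LL error is at most $(\inf_{\mathcal R}L-L(\hat x))/\alpha$. To obtain exact feasibility, we add a rounding step.

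**Algorithm 1**

1. Choose $\alpha,\eta>0$ satisfying (4).
2. Compute a minimizer $\hat x$ of the convex function $F_\alpha$.
3. Set $t_i=\|g_i(\hat x)\|/\|\hat x_i\|$, with $t_i=\infty$ if $\hat x_i=0$.
4. Solve the ridge problem $x^+=\arg\min_x\{l(x)+\frac12\sum_it_i\|x_i\|^2\}$, where $t_i=\infty$ means the constraint $x_i=0$.
5. Return $\lambda_i^+=\|g_i(x^+)\|$ and the lower bound $F_\alpha(\hat x)$.

For least-squares $L$, Step 2 is a second-order cone program and Step 4 is a linear system.

## 3. Theoretical Investigations

**Assumption 3.1.**

(a) $\mu I\preceq H\preceq\nu I$ with $0<\mu<\nu$. We set $\kappa=\nu/\mu$.

(b) For some $0<m\le M$, the functions $L-\frac m2\|\cdot\|_H^2$ and $\frac M2\|\cdot\|_H^2-L$ are convex. We set $\omega=M/m$.

The case $\omega=1$ means that the two losses have proportional Hessians. Under (a), the LL solution $x(\lambda)$ is unique.

### 3.1 Solution Recovery by Rounding

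**Lemma 3.2.** *Let $H\succ0$. For any $\hat x\in\mathbb R^n$, Steps 3–5 give $x^+=x(\lambda^+)$ and*

$$
\|\hat x-x^+\|_H^2\le\tfrac12\Gamma(\hat x).
$$

This error bound is global and involves no condition number.

### 3.2 Approximation of Global Solutions

**Theorem 3.3.** *Under Assumption 3.1, condition (4) holds with $\eta=1/\sqrt{\mu\nu}$ and $\alpha=m/(4\vartheta)$. If $F_\alpha(\hat x)\le\inf F_\alpha+\delta$, then*

$$
E(x(\lambda^+))\le(1+\omega\vartheta)\,(E^{\rm opt}+\delta).
$$

*More generally, any $\alpha,\eta$ satisfying (4) give the factor $1+M/(4\alpha)$. For rational least-squares data, the algorithm runs in time polynomial in the input size and $\log(1/\delta)$.*

For $\omega=1$, the ratio is $(\sqrt\kappa+1)^2/(4\sqrt\kappa)$.

**Remark 1.** The value function penalty of Gao et al. (2022) is also convex for small penalty parameters, but gives a weaker ratio. Let $v(r)=\min\{l(x):\|x_i\|\le r_i\ \forall i\}$ and $\Psi(x)=l(x)-v(\|x_1\|,\dots,\|x_J\|)$.

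On $\mathbb R^J_+$, the function $\frac\nu2\|r\|^2-v(r)$ is nondecreasing. It is also the supremum of the convex functions $\frac\nu2\|r\|^2-l(r_1u_1,\dots,r_Ju_J)$ over $\|u_i\|\le1$. Hence $\Psi-l+\frac\nu2\|\cdot\|^2$ is convex.

If $L$ has Hessian $H$, it follows that $L+\alpha\Psi$ is convex for $\alpha\le1/(\kappa-1)$. The minimizer defining $v$ is attainable and lies within $H$-distance $\sqrt{2\Psi(x)}$ of $x$. The argument of Theorem 3.3 then gives ratio $\kappa$, compared with about $\sqrt\kappa/4$ for $\Gamma$.

### 3.3 Optimality of the Ratio and of the Penalty Parameter

Let $\mathcal W_\kappa$ be the class of weighted lasso instances with rational data

$$
l(x)=\tfrac12\|Ax-y_{\rm tr}\|^2,\qquad L(x)=\tfrac12\|Ax-y_{\rm val}\|^2,
$$

where $A$ is square and $A^\top A$ has condition number at most $\kappa$. In this class $m=M=1$ and $E=L$.

**Theorem 3.4.** *For every fixed $\kappa>1$, it is NP-hard to approximate the optimal value of (1) on $\mathcal W_\kappa$ within the factor $1+\vartheta(\kappa)/150$.*

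Theorems 3.3 and 3.4 determine the threshold as $1+\Theta((\kappa-1)^2)$ when $\kappa\downarrow1$, and as $\Theta(\sqrt\kappa)$ when $\kappa\to\infty$.

Penalty methods normally increase $\alpha$ in order to enforce feasibility. The next result locates exactly where this makes the penalized problem intractable.

**Theorem 3.5.** *Fix $\kappa>1$ and let $\alpha^*=\sqrt\kappa/(\sqrt\kappa-1)^2$. On $\mathcal W_\kappa$, the function $F_\alpha$ is convex for $0<\alpha\le\alpha^*$. For every fixed $\alpha>\alpha^*$, there is $\varepsilon>0$ such that approximating $\min F_\alpha$ within the factor $1+\varepsilon$ is NP-hard.*

**Corollary 3.6.** *Every constant ratio is NP-hard in each of the following cases.*

*(a) The weighted lasso with $\omega=1$ and unrestricted $\kappa$.*

*(b) Penalties $P_i(x)=|\langle a_i,x\rangle|$, with both losses having the identity as Hessian.*

So although stationary points can be reached without any conditioning assumption, a global guarantee of this kind cannot.

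### 3.4 Scope in Applications

**Group ridge.** Ridge solutions satisfy $\Gamma=0$. Conversely, every $x\in\mathcal R$ is the ridge solution for the weights in Step 3, and infinite weights are limits of finite ones. Group ridge therefore has the same optimal value as the group lasso. The approximation and hardness results transfer, with $t$ as the output.

**Cross-validation.** For $K$-fold cross-validation of group ridge, stack the $K$ copies of each block. This produces a single group ridge problem with a block-diagonal Hessian, to which Theorem 3.3 applies.

**Scaling.** Multiplying each block by a positive scalar does not change the problem. Hence $\kappa$ may be computed after any such rescaling.

**Known ground truth.** If $L(x)=\frac12\|x-x^\dagger\|^2$, take $\eta=2/(\mu+\nu)$, $\alpha=\eta(\kappa+1)^2/(\kappa-1)^2$ and $M=1/\mu$. The reconstruction error is then within the factor $1+(\kappa-1)^2/(8(\kappa+1))$ of the best achievable by any weights.

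## 4. Extension to General Setting

### 4.1 Sparse Group Lasso

Let $h_i$ be the support function of a nonempty compact convex set $C_i$. Consider the LL objective

$$
l(x)+\sum_i\big(h_i(x_i)+\lambda_i\|x_i\|\big),
$$

and define

$$
\Gamma_h(x)=\sum_i\Big(h_i(x_i)+\|x_i\|\operatorname{dist}(g_i(x),C_i)-\langle x_i,g_i(x)\rangle\Big).
$$

**Theorem 4.1.** *Under Assumption 3.1, $L+\alpha\Gamma_h$ is convex for $\alpha=m/(4\vartheta)$. If $\hat x$ minimizes it, then $\lambda_i=\operatorname{dist}(g_i(\hat x),C_i)$ has ratio $1+2\omega\vartheta$.*

*For the sparse group lasso, apply this with $h_i=\lambda_0\|\cdot\|_1$ at $N+1$ equally spaced values $\lambda_0\in[0,\|c\|_\infty]$. The best output $x$ satisfies*

$$
\sqrt{E(x)}\le\sqrt{1+2\omega\vartheta}\,\Big(\sqrt{E^{\rm opt}}+\frac{\|c\|_\infty}{N}\sqrt{\frac{Mn}{2\mu}}\Big),
$$

*where $E^{\rm opt}$ is the optimum over all $J+1$ hyperparameters.*

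### 4.2 Arbitrary Separable Penalties and Smooth Losses

Now let $l$ be any $\mu$-strongly convex function with a $\nu$-Lipschitz gradient, such as a ridge-regularized logistic loss. Block $i$ carries a proper closed convex penalty $\varphi_i(\cdot\,;\theta_i)$, where $\theta_i$ ranges over an arbitrary set $\Theta_i$. Let $x(\theta)$ minimize $l(x)+\sum_i\varphi_i(x_i;\theta_i)$, and let $x^*$ minimize $L$.

Put $S(x)=\langle\nabla l(x)-\nabla l(x^*),x-x^*\rangle$. In place of Assumption 3.1(b), assume

$$
mS(x)\le2E(x)\le MS(x)\quad\text{for all }x. \tag{5}
$$

For quadratic $l$, this follows from Assumption 3.1(b). With $\eta=1/\sqrt{\mu\nu}$ and $z=x^*-\eta\nabla l(x^*)$, define

$$
R_i(\theta_i)=\big\|x_i^*-\operatorname{prox}_{\eta\varphi_i(\cdot;\theta_i)}(z_i)\big\|^2 .
$$

**Theorem 4.2.** *For every $\theta$,*

$$
\kappa^{-1/2}\eta\,S(x(\theta))\le\sum_{i=1}^JR_i(\theta_i)\le\kappa^{1/2}\eta\,S(x(\theta)).
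$$

*Consequently, under (5), minimizing each $R_i$ separately has ratio $\omega\kappa$.*

With $N$ candidates per block, $NJ$ proximal evaluations therefore compete with all $N^J$ points of the full grid. The theorem may be applied after any invertible block-diagonal change of variables. For $\varphi_i=\lambda_iP_i$ with polyhedral $P_i$ and blocks of bounded dimension, each $R_i$ can be minimized over all $\lambda_i\ge0$ in polynomial time (Appendix A.8). On this class the ratio is exactly optimal.

**Theorem 4.3.** *For every $\kappa>1$ and $0<\varepsilon<\kappa-1$, it is NP-hard to approximate (1) within the factor $\kappa-\varepsilon$. This holds when $l$ and $L$ are quadratics with the same Hessian, of condition number at most $\kappa$. The $P_i$ can be taken to be nonnegative polyhedral convex functions of disjoint blocks, whose dimension depends only on $\kappa$ and $\varepsilon$.*

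## 5. Conclusion

Bilevel hyperparameter selection with separable nonsmooth penalties admits global guarantees that do not depend on the number of hyperparameters. At $\omega=1$, the best polynomial-time ratio is $1+\Theta(\vartheta)$ for group norms and exactly $\kappa$ for general convex penalties, unless P = NP.

The ratios require both losses to be strongly convex. They do not cover least-squares problems with fewer training or validation samples than features, unless a fixed ridge term is added. Corollary 3.6 shows that some assumption on the training loss is unavoidable. We have not determined the optimal dependence on $\omega$, nor the exact constant between $1/150$ and $1$ in Theorems 3.3 and 3.4.

## A. Detailed Proofs

### A.1 Proof of Lemma 2.1 and Proposition 2.2

Write $g=g(x)$. Each term of (2) is nonnegative by Cauchy–Schwarz. If $x$ solves the LL problem for $\lambda$, then $\|g_i\|\le\lambda_i$ and $\langle x_i,g_i\rangle=\lambda_i\|x_i\|$ for all $i$. Hence $\Gamma(x)=0$.

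Now take any $x$ and put $\lambda_i=\|g_i\|$. For every $y$,

$$
l(y)+\sum_i\lambda_i\|y_i\|\ge l(x)-\langle g,y-x\rangle+\langle g,y\rangle=l(x)+\sum_i\lambda_i\|x_i\|-\Gamma(x).
$$

This proves the error bound. In particular, $\Gamma(x)=0$ implies $x\in\mathcal R$.

In (3), each function $\|x_i\|+\eta\|g_i(x)\|$ is convex and nonnegative, so its square is convex. The remaining part of $F_\alpha$ differs from the function in (4) by an affine function. Thus $F_\alpha$ is convex. Finally, $F_\alpha=L$ on $\mathcal R$. ∎

### A.2 Proof of Lemma 3.2

Write $\hat g=g(\hat x)$ and $g^+=g(x^+)$. The optimality conditions in Step 4 give $g_i^+=t_ix_i^+$ if $t_i<\infty$, and $x_i^+=0$ otherwise. Hence $\Gamma(x^+)=0$, and $x^+=x(\lambda^+)$ by Lemma 2.1.

Let $\Delta=\hat x-x^+$. Then

$$
\|\Delta\|_H^2=-\sum_i\langle\Delta_i,\hat g_i-g_i^+\rangle .
$$

If $t_i=\infty$, then $\Delta_i=0$. If $t_i=0$, then $\hat g_i=g_i^+=0$. In both cases the $i$-th term vanishes. Otherwise, put $r_i=\hat g_i-t_i\hat x_i$. Then $\hat g_i-g_i^+=r_i+t_i\Delta_i$, and

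$$
-\langle\Delta_i,r_i+t_i\Delta_i\rangle\le\frac{\|r_i\|^2}{4t_i}=\frac14\Big(\frac{\|\hat g_i\|^2}{t_i}+t_i\|\hat x_i\|^2-2\langle\hat x_i,\hat g_i\rangle\Big). \tag{6}
$$

For $t_i=\|\hat g_i\|/\|\hat x_i\|$, the right-hand side is half of the $i$-th term of $\Gamma(\hat x)$. Summing over $i$ proves the claim. ∎

### A.3 Proof of Theorem 3.3

The eigenvalues $s$ of $\eta H$ lie in $[\kappa^{-1/2},\kappa^{1/2}]$. They therefore satisfy

$$
\frac{(1-s)^2}{s}\le\sqrt\kappa+\frac1{\sqrt\kappa}-2=4\vartheta .
$$

Thus $\frac\alpha\eta(I-\eta H)^2\preceq4\alpha\vartheta H=mH$, which gives (4).

By Assumption 3.1(b), $L$ is differentiable and

$$
L(x+\Delta)\le L(x)+\langle\nabla L(x),\Delta\rangle+\tfrac M2\|\Delta\|_H^2 .
$$

Minimizing over $\Delta$ gives $\|\nabla L(x)\|_{H^{-1}}^2\le2ME(x)$. Substituting this back yields

$$
\sqrt{E(x+\Delta)}\le\sqrt{E(x)}+\sqrt{M/2}\,\|\Delta\|_H. \tag{7}
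$$

Lemma 3.2, inequality (7) and Cauchy–Schwarz now give

$$
E(x^+)\le\Big(\sqrt{E(\hat x)}+\sqrt{M\Gamma(\hat x)/4}\Big)^2\le\Big(1+\frac M{4\alpha}\Big)\big(E(\hat x)+\alpha\Gamma(\hat x)\big). \tag{8}
$$

By Proposition 2.2, the last factor is at most $E^{\rm opt}+\delta$. For $\alpha=m/(4\vartheta)$, we have $M/(4\alpha)=\omega\vartheta$.

It remains to bound the running time. We may relax $\mu,\nu,m$ by exponentially small amounts to make $\eta$ and $\alpha$ rational. Since $\Gamma(0)=0$, the minimizers of $F_\alpha$ lie in $\{L\le L(0)\}$. This set is contained in a ball whose radius has polynomial bit size. The ellipsoid method therefore finds a $\delta$-minimizer in polynomial time (Grötschel et al., 1988).

Inequality (6) holds for every $t_i>0$. Replacing the finite positive $t_i$ by rationals with polynomially many bits thus changes the bound by an exponentially small amount. Step 4 is then a rational linear system. Finally, monotonicity of subdifferentials gives $\mu\|x(\lambda)-x(\lambda')\|\le\|\lambda-\lambda'\|$, so $\lambda^+$ can also be rounded. ∎

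### A.4 Proof of Theorem 3.4

Choose a rational $r\in(0,1)$ with $r^{-4}\le\kappa$ and $\vartheta(r^{-4})/144>\vartheta(\kappa)/150$. After renaming $r^{-4}$ as $\kappa$, it suffices to prove hardness of every ratio below $1+\vartheta/144$. Put

$$
\gamma=\frac{1-r^2}{1+r^2},\qquad\text{so that}\qquad\frac1\vartheta=\frac1{\gamma^2}-1 .
$$

We use the following theorem of Håstad (2001). For every $\varepsilon>0$, it is NP-hard to distinguish satisfiable formulas with three literals per clause from formulas in which no assignment satisfies more than a fraction $7/8+\varepsilon$ of the clauses. Call these the YES and NO cases.

**Step 1: a subspace.** Suppose the formula has $K$ clauses, and let $N=6K$. Give clause $k$ six coordinates $(p_{k1},p_{k2},p_{k3},o_k,s_k,s_k')$. Let $V\subseteq\mathbb R^N$ consist of the vectors for which there are reals $o,\xi_1,\xi_2,\dots$ such that, for all $k$:

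- $o_k=o$;
- $p_{kj}=\xi_h$ if the $j$-th literal of clause $k$ is variable $h$, and $p_{kj}=-\xi_h$ if it is the negation of variable $h$;
- $p_{k1}+p_{k2}+p_{k3}=o_k+s_k+s_k'$.

In the YES case, $V$ contains a vector in $\{\pm1\}^N$. Indeed, take $o=1$ and a satisfying assignment $\xi$. Each literal sum lies in $\{-1,1,3\}$, so suitable $s_k,s_k'\in\{\pm1\}$ exist.

Let $\chi(t)=\min\{1,(|t|-1)^2/2\}$. We claim that in the NO case every $v\in V$ satisfies

$$
\sum_{j=1}^N\chi(v_j)\ge\Big(\frac18-\varepsilon\Big)\frac N{18}. \tag{9}
$$

Replacing $v$ by $-v$ if necessary, assume $o\ge0$. Set variable $h$ to true when $\xi_h\ge0$. In a violated clause all $p_{kj}\le0$, so

$$
|p_{k1}|+|p_{k2}|+|p_{k3}|+|o_k|\le|s_k|+|s_k'| .
$$

The six numbers $\big||v_j|-1\big|$ of this clause therefore sum to at least $2$. Their squares sum to at least $2/3$, so the six values $\chi(v_j)$ sum to at least $1/3$. At least $(1/8-\varepsilon)K$ clauses are violated, which proves (9).

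**Step 2: the instance.** Let $n=4N$, and let $\Pi$ be the orthogonal projection onto $V$. Write each $d\in\mathbb R^n$ uniquely as

$$
d=(a^0+a,\ a^0-a,\ b^0+b,\ b^0-b),\qquad a^0,a,b^0,b\in\mathbb R^N,
$$

and define

$$
Cd=\gamma\,(\Pi b,\,-\Pi b,\,\Pi a,\,-\Pi a).
$$

The matrix $C$ is rational and symmetric, with eigenvalues in $\{0,\pm\gamma\}$. Hence $H=(I-C)(I+C)^{-1}$ has eigenvalues in $\{r^2,1,r^{-2}\}$. Its square root $A=H^{1/2}$ is rational, being a polynomial in $C$ with rational coefficients. Set

$$
c=(\mathbf 1,\mathbf 1,0,0),\qquad x^*=\tfrac12(\mathbf 1,\mathbf 1,\mathbf 1/\gamma,\mathbf 1/\gamma),\qquad y_{\rm tr}=A^{-1}c,\qquad y_{\rm val}=Ax^* .
$$

This instance lies in $\mathcal W_\kappa$, and $L(x)=\frac12\|x-x^*\|_H^2$.

Use $d=x-g(x)=(I+H)x-c$ as the variable; this is an affine bijection. Put

$$
v=\Pi a,\qquad u=\Pi b,\qquad e=a-v,\qquad e'=b-u .
$$

Since $I-H=C(I+H)$ and $Cc=0$, we have

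$$
w:=x+g(x)=Cd+c=(\mathbf 1+\gamma u,\ \mathbf 1-\gamma u,\ \gamma v,\ -\gamma v).
$$

Since $Cx^*=0$, the point $x^*$ corresponds to $d^*=(0,0,\mathbf 1/\gamma,\mathbf 1/\gamma)$. The identity $4\|x-x^*\|_H^2=\|d-d^*\|^2-\|C(d-d^*)\|^2$ then gives

$$
4L(x)=\sum_{j=1}^Nf_j,\qquad f=(a^0)^2+e^2+(e')^2+\Big(b^0-\frac1\gamma\Big)^2+(1-\gamma^2)(v^2+u^2). \tag{10}
$$

Here and below, the coordinate index $j$ is suppressed.

For scalar blocks, $\Gamma(x)=\frac12\sum_{k=1}^n(d_k^2-w_k^2)_+$. Thus $x\in\mathcal R$ if and only if, in every coordinate,

$$
|a^0\pm a|\le|1\pm\gamma u|,\qquad|b^0\pm b|\le\gamma|v| . \tag{11}
$$

**Step 3: the YES case.** Take $a\in V\cap\{\pm1\}^N$, $a^0=b=0$ and $b^0=\gamma\mathbf 1$. Then (11) holds, and

$$
f=(\gamma-1/\gamma)^2+1-\gamma^2=1/\vartheta .
$$

Hence $E^{\rm opt}\le Y:=N/(4\vartheta)$.

**Step 4: the NO case.** We show that (11) implies

$$
f\ge1/\vartheta+\chi(v) \tag{12}
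$$

in each coordinate. From (11) we obtain

$$
b^0+|b|\le\gamma|v|,\qquad|v|\le|e|+|a^0|+\big|1-\gamma|u|\big| . \tag{13}
$$

If $|v|\le1/\gamma^2$, then $b^0\le\gamma|v|\le1/\gamma$. Therefore

$$
f\ge(1/\gamma-\gamma|v|)^2+(1-\gamma^2)v^2=1/\vartheta+(|v|-1)^2 .
$$

If $|v|>1/\gamma^2$, then $(1-\gamma^2)v^2\ge1/\vartheta$. It suffices to show that the first four squares in (10) sum to at least $\chi(v)$. There are two cases.

- If $\gamma|u|\le2$, then (13) gives $0<|v|-1\le|e|+|a^0|$. Hence $e^2+(a^0)^2\ge(|v|-1)^2/2$.
- If $\gamma|u|>2$, use $|u|\le|b|+|e'|\le\gamma|v|-b^0+|e'|$ in (13). This gives
$$
|v|\le|e|+|a^0|+\gamma^2|v|-\gamma b^0+\gamma|e'|-1 .
$$
Since $\gamma<1$, it follows that $2\le|e|+|a^0|+|e'|+|b^0-1/\gamma|$. The four squares then sum to at least $1$.

This proves (12). Since $v\in V$, summing (12) and applying (9) gives, in the NO case,

$$
E^{\rm opt}\ge Y\Big(1+\frac{\vartheta}{18}\Big(\frac18-\varepsilon\Big)\Big). \tag{14}
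$$

As $\varepsilon>0$ is arbitrary, every ratio below $1+\vartheta/144$ is NP-hard. ∎

### A.5 Proof of Theorem 3.5

Since $\alpha^*=1/(4\vartheta)$, convexity follows from Theorem 3.3 and Proposition 2.2.

Let $\alpha>\alpha^*$. By continuity, we may choose $r$ in Appendix A.4 so that $\alpha$ also exceeds the threshold for $r^{-4}$. We again rename $r^{-4}$ as $\kappa$ and use the same instances.

Keeping only the last $2N$ terms of $\Gamma$ gives

$$
\Gamma(x)\ge\sum_{j=1}^N\big((b_j^0)^2-\gamma^2v_j^2\big).
$$

In every coordinate,

$$
f+\frac1\vartheta\big((b^0)^2-\gamma^2v^2\big)\ge\Big(b^0-\frac1\gamma\Big)^2+\frac{(b^0)^2}\vartheta=\Big(\frac{b^0}\gamma-1\Big)^2+\frac1\vartheta .
$$

Hence $F_{\alpha^*}(x)\ge Y$ for all $x$, whether or not the formula is satisfiable. In the YES case, Step 3 shows that $\min F_\alpha=Y$.

Suppose now that $F_\alpha(x)\le(1+\varepsilon')Y$ for some $x$. Then $L(x)\le(1+\varepsilon')Y$ and

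$$
(\alpha-\alpha^*)\Gamma(x)=F_\alpha(x)-F_{\alpha^*}(x)\le\varepsilon'Y .
$$

By Lemma 3.2 and (7), some $x^+\in\mathcal R$ satisfies

$$
\sqrt{L(x^+)}\le\sqrt Y\Big(\sqrt{1+\varepsilon'}+\sqrt{\frac{\varepsilon'}{4(\alpha-\alpha^*)}}\Big).
$$

For small $\varepsilon'$, depending only on $\alpha$ and $\kappa$, this contradicts (14) with $\varepsilon=1/16$. Thus $\min F_\alpha>(1+\varepsilon')Y$ in the NO case. ∎

### A.6 Proof of Corollary 3.6

Part (a) follows from Theorem 3.4, because $\vartheta(\kappa)\to\infty$. For (b), substitute $z=Ax$ in the same instances. Both losses then have identity Hessian, and $|x_i|=|\langle a_i,z\rangle|$, where $a_i$ is the $i$-th row of $A^{-1}$. ∎

### A.7 Proof of Theorem 4.1

Write $g=g(x)$ and $\delta_i=\operatorname{dist}(g_i,C_i)$, and let $\mathbb B$ be the unit ball. The function $\phi_i=h_i+\lambda_i\|\cdot\|$ is the support function of $C_i+\lambda_i\mathbb B$. Thus $x=x(\lambda)$ exactly when $\delta_i\le\lambda_i$ and $\langle x_i,g_i\rangle=\phi_i(x_i)$ for all $i$.

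We always have $\langle x_i,g_i\rangle\le h_i(x_i)+\delta_i\|x_i\|$. It follows that $\Gamma_h\ge0$ and that $\Gamma_h$ vanishes on attainable points.

Next, expanding squares gives

$$
\Gamma_h(x)=\sum_i\Big[h_i(x_i)+\frac{(\|x_i\|+\eta\delta_i)^2}{2\eta}+\frac\eta2\big(\|g_i\|^2-\delta_i^2\big)\Big]-\frac{\|x+\eta g\|^2}{2\eta}.
$$

Each bracket is convex, since $\|g_i\|^2-\delta_i^2=\max_{s\in C_i}\{2\langle g_i,s\rangle-\|s\|^2\}$. The concave part is the same as in (3). Hence $L+\alpha\Gamma_h$ is convex.

Let $\hat g=g(\hat x)$, $\lambda_i=\operatorname{dist}(\hat g_i,C_i)$, $x^+=x(\lambda)$ and $g^+=g(x^+)$. Both $\hat g_i$ and $g_i^+$ lie in $C_i+\lambda_i\mathbb B$, and $\langle x_i^+,g_i^+\rangle=\phi_i(x_i^+)$. Therefore

$$
\|\hat x-x^+\|_H^2=\langle\hat x,g^+\rangle+\langle x^+,\hat g\rangle-\langle x^+,g^+\rangle-\langle\hat x,\hat g\rangle\le\sum_i\phi_i(\hat x_i)-\langle\hat x,\hat g\rangle=\Gamma_h(\hat x).
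$$

The computation (8) now gives the ratio $1+M/(2\alpha)=1+2\omega\vartheta$.

For the sparse group lasso, every $\lambda_0\ge\|c\|_\infty$ gives $x=0$. So it suffices to consider $\lambda_0\in[0,\|c\|_\infty]$. Suppose that changing $\lambda_0$ by $\tau$, with the other weights fixed, changes the solution by $\Delta$. Monotonicity gives $\|\Delta\|_H^2\le|\tau|\,\|\Delta\|_1$, so $\|\Delta\|_H\le|\tau|\sqrt{n/\mu}$. Moving $\lambda_0$ to the nearest grid point and applying (7) proves the last claim. ∎

### A.8 Proof of Theorem 4.2

Let $x=x(\theta)$, and let $T$ be the proximal map of $\eta\sum_i\varphi_i(\cdot\,;\theta_i)$. Then $x=T(x-\eta\nabla l(x))$, and

$$
R:=\sum_iR_i(\theta_i)=\|x^*-Tz\|^2 .
$$

If $x=x^*$, then $R=S(x)=0$. Assume $x\ne x^*$, and put

$$
\Delta=x-x^*,\qquad G=\eta(\nabla l(x)-\nabla l(x^*)),\qquad U=\|\Delta+G\|,\qquad W=\|\Delta-G\| .
$$

The reflection $2T-I$ is nonexpansive. Applying it to $x-\eta\nabla l(x)$ and to $z$ gives

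$$
\|\Delta+G+2(x^*-Tz)\|\le W .
$$

Hence $U-W\le2\sqrt R\le U+W$.

We have $U^2-W^2=4\eta S(x)>0$. By Nesterov (2004, Theorem 2.1.12),

$$
(\mu+\nu)S(x)\ge\mu\nu\|\Delta\|^2+\|\nabla l(x)-\nabla l(x^*)\|^2 .
$$

Equivalently, $\|\Delta\|^2+\|G\|^2\le(\sqrt\kappa+1/\sqrt\kappa)\,\eta S(x)$. The number $q=(U+W)/(U-W)\ge1$ therefore satisfies

$$
q+\frac1q=\frac{\|\Delta\|^2+\|G\|^2}{\eta S(x)}\le\sqrt\kappa+\frac1{\sqrt\kappa},
$$

so $q\le\sqrt\kappa$. Since $(U\pm W)^2=4\eta S(x)\,q^{\pm1}$, the two-sided bound follows.

If $\hat\theta$ minimizes $R$, then $S(x(\hat\theta))\le\kappa S(x(\theta))$ for all $\theta$. Together with (5), this gives the ratio $\omega\kappa$.

Finally, let $P_i$ be a maximum of affine functions on $\mathbb R^d$. By Carathéodory's theorem, $y=\operatorname{prox}_{\eta\lambda P_i}(z_i)$ for some $\lambda\ge0$ exactly when $z_i-y$ is a nonnegative combination of the gradients of at most $d$ pieces active at $y$. The coefficients sum to $\eta\lambda$. For each choice of pieces, minimizing $\|x_i^*-y\|^2$ is a convex quadratic program. For fixed $d$, there are polynomially many choices. ∎

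### A.9 Proof of Theorem 4.3

By decreasing $\kappa$ slightly, we may assume that it is the square of a rational number.

We reduce from Label Cover. An instance consists of a bipartite graph $(\mathcal U,\mathcal V,\mathcal E)$, in which every $u\in\mathcal U$ has degree $D$, and of maps $\pi_e:[q]\to[q']$ for $e\in\mathcal E$. Its value is the largest fraction of edges $e=(u,v)$ with $\pi_e(\sigma(u))=\sigma(v)$, over all labelings $\sigma$. For every $\varepsilon_0>0$, there are constants $D,q,q'$ for which it is NP-hard to distinguish value $1$ from value at most $\varepsilon_0$ (Arora et al., 1998; Raz, 1998; see Feige, 1998, for the regular form).

**Step 1: the losses.** Each $u\in\mathcal U$ has a block $x_u=(\tau_u,\zeta_u,y_u)$. Here $\tau_u$ and $\zeta_u$ are scalars, and $y_u$ is indexed by the pairs $(e,j)$ with $e\ni u$ and $j\in[q']$.

For $k\in[q]$, let $s_{u,k}$ be the indicator vector of $\{(e,\pi_e(k)):e\ni u\}$. Let $\Pi$ be the orthogonal projection that averages $y_{e,j}$ over the edges $e$ with the same endpoint in $\mathcal V$.

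A labeling $\sigma$ of $\mathcal U$ defines a vector $s=(s_{u,\sigma(u)})_u$ with $\|s\|^2=|\mathcal E|$. If $\sigma$ extends to a labeling of value $1$, then $\Pi s=s$. In general, let $\beta_v(j)$ be the fraction of edges $e=(u,v)$ at $v$ with $\pi_e(\sigma(u))=j$. Then

$$
\|\Pi s\|^2=\sum_v\deg(v)\sum_j\beta_v(j)^2\le\sum_v\deg(v)\max_j\beta_v(j)\le\text{value}\cdot|\mathcal E| . \tag{15}
$$

Let $H$ be the identity on the $\tau$ and $\zeta$ coordinates, and $\Pi+\kappa(I-\Pi)$ on the $y$ coordinates. Set

$$
L(x)=\tfrac12\|x\|_H^2,\qquad l(x)=L(x)-Q\sum_u\tau_u ,
$$

where $Q$ is chosen below.

**Step 2: the penalties.** Fix a small rational constant $\delta>0$ and a large integer constant $Z$, and let $\Lambda=4q/\delta$. In block $u$, define $2q$ points by

$$
p_{2k-1}=\big((2k-1)\delta,\ 0,\ s_{u,k}\big),\qquad p_{2k}=(2k\delta,\ Z,\ 0),\qquad k\in[q].
$$

Let

$$
P_u(x_u)=\min\Big\{\sum_jw_jj^2+\Lambda\Big\|x_u-\sum_jw_jp_j\Big\|_1\ :\ w\ge0,\ \sum_jw_j=1\Big\}.
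$$

This function is nonnegative, convex and polyhedral, and has a description of constant size.

For $\lambda>0$, the condition $g\in\lambda\partial P_u(x_u)$ says that $x_u$ minimizes $\lambda P_u-\langle g,\cdot\rangle$. This problem separates in $w$ and $\xi=x_u-\sum_jw_jp_j$. So the condition holds exactly when $x_u=\xi+\sum_jw_jp_j$ for some $\xi$ and some probability vector $w$ such that:

- (i) $\xi$ minimizes $\lambda\Lambda\|\xi\|_1-\langle g,\xi\rangle$;
- (ii) $w$ is supported on the minimizers of $\psi(j)=\lambda j^2-\langle g,p_j\rangle$.

Put $B=\kappa|\mathcal E|$, and choose an integer $Q>2B+2q\delta+2\Lambda B(Z+D)$.

**Step 3: value 1.** Take a labeling $\sigma$ of value $1$. In block $u$, put $k=2\sigma(u)-1$ and $x_u=p_k$. Since $\Pi s=s$, the $u$-th block of $-\nabla l(x)$ is

$$
g=(Q-k\delta,\ 0,\ -s_{u,\sigma(u)}).
$$

Choose $\lambda_u=(Q-k\delta)\delta/(2k)$. Then $\lambda_u\Lambda\ge Q-k\delta=\|g\|_\infty$, so (i) holds with $\xi=0$. Also $\lambda_u\ge D$, and

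$$
\psi(j)=\lambda_u\big((j-k)^2-k^2\big)+\text{a term in }[0,D].
$$

So $k$ minimizes $\psi$, and (ii) holds. Hence $x\in\mathcal R$, and

$$
2E^{\rm opt}\le(1+4q^2\delta^2)\,|\mathcal E| . \tag{16}
$$

**Step 4: value at most $\varepsilon_0$.** Let $x\in\mathcal R$ with $\|x\|_H^2\le\kappa|\mathcal E|$. Then $\|Hx\|\le B$. In each block of $g=-\nabla l(x)$, the $\tau$-coordinate is therefore at least $Q-B$, and the remaining coordinates have norm at most $B$.

It follows that $\lambda_u>0$, and (i) forces $\lambda_u\Lambda\ge Q-B>B$. Thus $\xi$ vanishes outside the $\tau$-coordinate. Moreover,

$$
\psi(j+1)-2\psi(j)+\psi(j-1)\ge2\lambda_u-4B(Z+D)>0 .
$$

By (ii), $w$ is supported on at most two consecutive indices. Consequently,

$$
(\zeta_u,y_u)=\big(t_uZ,\ (1-t_u)s_{u,\sigma(u)}\big)
$$

for some $t_u\in[0,1]$ and some label $\sigma(u)$. The vector $s$ of this labeling satisfies

$$
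\|y-s\|=\sqrt D\,\|\zeta\|/Z\le\sqrt{D\kappa|\mathcal E|}/Z .
$$

By (15), $\|s\|_H^2\ge\kappa(1-\varepsilon_0)|\mathcal E|$. Therefore

$$
\|x\|_H\ge\|s\|_H-\sqrt\kappa\,\|y-s\|\ge\sqrt{\kappa|\mathcal E|}\,\Big(\sqrt{1-\varepsilon_0}-\frac{\sqrt{\kappa D}}Z\Big). \tag{17}
$$

This bound also holds trivially when $\|x\|_H^2>\kappa|\mathcal E|$, so it holds on all of $\mathcal R$.

Choose $\varepsilon_0$ small, and then $\delta$ small and $Z$ large. Comparing (16) with the square of (17) gives a gap larger than $\kappa-\varepsilon$. The blocks have dimension $Dq'+2$, and all data are rational of polynomial size. ∎
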